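\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LF}{L_{\mathcal F}}
\newcommand{\Se}{\mathscr{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deph}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{notaz}{Notational conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville, Khas'minskii and Evans conditions]{On the Liouville, Khas'minskii and Evans conditions in the nonlinear setting}
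\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mari and Valtorta proved that, for operators modelled on the $p$-Laplacian with potential, the Liouville property is equivalent to the existence of exhaustions which are supersolutions outside a compact set. We determine to what extent supersolutions can be replaced by solutions. The Liouville property always yields a solution which is unbounded at every end, and under a Harnack condition at infinity this solution is an exhaustion, that is, an Evans potential. On the other hand, for $\Delta_pu-\lambda|u|^{p-2}u$ the Liouville and Evans properties are equivalent on all manifolds only if $p=2$ and $\lambda=0$. In each dimension, a single manifold of bounded geometry and linear volume growth is a counterexample for all the other values. In particular, for every $p\neq2$, a $p$-parabolic manifold need not carry a $p$-harmonic Evans potential. This settles an open problem in the negative.
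\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $M$ is a connected, non-compact Riemannian manifold without boundary, of dimension $m\ge2$ and not necessarily complete. Both the parabolicity and the stochastic completeness of $M$ can be expressed through differential inequalities (see \cite{Gr}), and the resulting conditions make sense for
\[
L_{p,\lambda}u\doteq\Delta_pu-\lambda|u|^{p-2}u,\qquad p>1,\ \lambda\ge0 .
\]
A continuous function is an \emph{exhaustion} if its sublevel sets are compact. Let $K$ denote a non-empty, relatively compact open set with Lipschitz boundary. We call $K$ \emph{admissible} if no component of $M\setminus\ol K$ is relatively compact. We are concerned with three conditions:
\begin{itemize}
\item[$(L)$] [\emph{Liouville}] bounded, non-negative solutions of $L_{p,\lambda}u\ge0$ on $M$ are constant;
\item[$(K)$] [\emph{Khas'minskii}] for every $K$ there is an exhaustion $w$ which vanishes on $K$ and satisfies $w>0$, $L_{p,\lambda}w\le0$ on $M\setminus\ol K$;
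\item[$(E)$] [\emph{Evans}] for every admissible $K$ there is such a $w$ with $L_{p,\lambda}w=0$ on $M\setminus\ol K$.
\end{itemize}
For $\lambda=0$, condition $(L)$ is $p$-parabolicity. For $p=2$ and $\lambda>0$ it is stochastic completeness. The implication $(K)\Rightarrow(L)$ goes back to Khas'minskii \cite{Kh}. The converse is due to Valtorta \cite{Va} for $\lambda=0$, and in general it is a case of the main result of \cite{MV}.

\begin{teo}[Mari--Valtorta]
Conditions $(L)$ and $(K)$ are equivalent.
\end{teo}

This duality was later extended to fully nonlinear equations by Mari and Pessoa \cite{MP1}; for graphs, see \cite{AFS}. For the Laplacian more is true: $(L)$ is equivalent to $(E)$. This was proved by Kuramochi \cite{Ku} and Nakai \cite{Na} for Riemann surfaces, and a proof covering all manifolds is given by Hansen and Netuka \cite{HN}.

Whether $(E)$ can be added to the equivalence for other operators is asked in \cite{Va} and in \cite{MV}, where a positive answer is obtained on a class of rotationally symmetric manifolds. The survey \cite[Section 1.2]{MP2} records the case of the $p$-Laplacian as an open problem and expects a positive answer. There are related positive results. Kilpel\"ainen \cite{Ki} constructed solutions which blow up on a given closed subset of $\R^m$ of zero $p$-capacity. Bonk, Capogna and Zhou \cite{BCZ} constructed proper $Q$-harmonic Green functions on Ahlfors $Q$-regular spaces with a $Q$-Poincar\'e inequality.

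We answer the question for all $p$ and $\lambda$. Call $\{\Omega_j\}$ a \emph{regular exhaustion} of $M$ if the $\Omega_j$ are smooth, connected and admissible, $\Omega_j\Subset\Omega_{j+1}$, and $\bigcup_j\Omega_j=M$. Let $\U_j$ be the finite set of components of $M\setminus\ol\Omega_j$. We first state our results for $L_{p,\lambda}$; the general operators are introduced in Section \ref{sec_def}.

\begin{teo}\label{teo_intro}
Let $m\ge2$, $p>1$ and $\lambda\ge0$.
\begin{itemize}
\item[$(1)$] If $(L)$ holds on $M$, then for every admissible $K$ and every regular exhaustion there is a positive solution of $L_{p,\lambda}u=0$ on $M\setminus\ol K$, vanishing on $\partial K$, such that
\[
\min_{U\in\U_j}\ \max_{\partial U}u\longrightarrow+\infty\qquad\text{as }j\to\infty .
\]
\item[$(2)$] Conditions $(L)$, $(K)$ and $(E)$ are equivalent on every $m$-dimensional manifold if and only if $p=2$ and $\lambda=0$.
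\item[$(3)$] There is a complete, one-ended $m$-dimensional manifold of bounded geometry and linear volume growth, independent of $p$ and $\lambda$, on which $(L)$ and $(K)$ hold for all $(p,\lambda)$, while $(E)$ holds only for $(p,\lambda)=(2,0)$.
\end{itemize}
\end{teo}

The delicate case of $(3)$ is $\lambda=0$, $p\ne2$, and the idea behind it is the following. Join a new vertex of a network to two old ones by very long edges, of lengths $\ell$ and $R\ell$, with $R$ large. If no current enters the new vertex, its potential is an average of the two old potentials, in which the longer edge has weight about $1/R$. If a current does enter, the longer edge carries a fraction about $1/R^{p-1}$ of it. After $N$ such steps, the two effects are measured by $N/R$ and $N/R^{p-1}$. When $p\neq2$, one of these numbers can be small while the other is large. This allows us to build a chain of ladders which transmits a low potential out to infinity and lets almost no flux through.

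The closest precedent is an example in \cite{HN}: a linear harmonic space on an infinite ladder, whose Green function is not symmetric and which has no Evans potential. In our example the operator may be variational, and it is the nonlinearity that takes the place of the lack of symmetry.

\section{Definitions and main theorems}\label{sec_def}

\begin{notaz}
Solutions are weak solutions of class $W^{1,p}_\loc$, and we use their continuous representatives. We write $\theta_W$ for the mean of $\theta$ over $W$. The letters $C,c$ denote positive constants which may change from line to line.
\end{notaz}

As in \cite{MV}, let $A:TM\to TM$ be a fibre-preserving Carath\'eodory map, let $B:M\times\R\to\R$ be a Carath\'eodory function, and set
\[
\LF u\doteq\diver A(\nabla u)-B(x,u).
\]
We denote by $\Se$ the following assumptions, in which $p>1$ is fixed:
\begin{align}
&\ps{A(X)}{X}\ge a_1|X|^p, \tag{A1}\label{A1}\\
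&|A(X)|\le a_2|X|^{p-1}, \tag{A2}\label{A2}\\
&\ps{A(X)-A(Y)}{X-Y}>0\quad\text{for }X\ne Y\text{ in }T_xM, \tag{Mo}\label{Mo}\\
&|B(x,t)|\le b_1+b_2|t|^{p-1}, \tag{B1}\label{B1}\\
&B(x,\cdot)\text{ is non-decreasing}, \tag{B2}\label{B2}\\
&tB(x,t)\ge0. \tag{B3}\label{B3}
\end{align}
They are required on each relatively compact set, with constants $a_1,a_2>0$ and $b_1,b_2\ge0$ which may depend on the set. If the same constants work on all of $M$, we say that the assumptions hold \emph{uniformly}.

\begin{deph}
Property $(L)$ holds for $\LF$ if every bounded $u\ge0$ with $\LF u\ge0$ on $M$ is constant.

A \emph{triple} $(K,\Omega,\eps)$ consists of non-empty open sets $K\Subset\Omega\Subset M$ with Lipschitz boundary and a number $\eps>0$. A \emph{Khas'minskii potential} for the triple is an exhaustion $w\in C^0(M)\cap W^{1,p}_\loc(M)$ such that
\[
w=0\ \text{ on }K,\qquad w\le\eps\ \text{ on }\Omega,\qquad w>0\ \text{ and }\ \LF w\le0\ \text{ on }M\setminus\ol K .
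\]
It is an \emph{Evans potential} if $\LF w=0$ on $M\setminus\ol K$.

Property $(K)$ means that every triple has a Khas'minskii potential. Property $(E)$ means that every triple with $K$ admissible has an Evans potential.
\end{deph}

Admissibility is necessary in $(E)$, since a solution with zero boundary values vanishes on a relatively compact component of $M\setminus\ol K$. The main theorem of \cite{MV} states that $(L)\Leftrightarrow(K)$ under $\Se$. The proof of $(K)\Rightarrow(L)$ given there uses the potentials of one fixed $K$ only, so it also gives $(E)\Rightarrow(L)$.

Our first result adds solutions to the conclusion of that theorem, with no restriction on the manifold.

\begin{teo}\label{teo_pos}
Assume $\Se$ with $b_1=0$, and suppose that $(L)$ holds. Let $(K,\Omega,\eps)$ be a triple with $K$ admissible, let $w$ be any Khas'minskii potential for it, and let $\{\Omega_j\}$ be a regular exhaustion with $\Omega\Subset\Omega_1$. Then there is $u\in C^0(M)\cap W^{1,p}_\loc(M)$ such that
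\[
u=0\ \text{ on }K,\qquad u\le w\ \text{ on }\Omega_1,\qquad u>0\ \text{ and }\ \LF u=0\ \text{ on }M\setminus\ol K,
\]
and
\begin{equation}\label{touch}
\max_{\partial U}(u-w)\ge0\qquad\text{for every }j\text{ and every }U\in\U_j .
\end{equation}
\end{teo}

For $U\in\U_j$, set $S_U\doteq\partial U$ if $B\equiv0$, and $S_U\doteq\ol U\cap\ol\Omega_{j+1}$ otherwise. Consider the following condition.
\begin{itemize}
\item[$(H)$] There is a regular exhaustion with this property: for each positive solution $u$ of $\LF u=0$ outside a compact set, there is a constant $H$ such that $\max_{\partial U}u\le H\min_{S_U}u$ for all large $j$ and all $U\in\U_j$.
\end{itemize}

\begin{cor}\label{cor_H}
Assume $\Se$ with $b_1=0$, and $(H)$. Then $(L)$, $(K)$ and $(E)$ are equivalent.
\end{cor}

\begin{oss}
Suppose that $M$ is complete of bounded geometry, that $\Se$ holds uniformly with $b_1=0$, and that the sets $S_U$ have bounded diameters. Then $(H)$ follows from the local Harnack inequality. This covers the manifolds which are modelled, as in Section \ref{sec_tools}, on an infinite tree (without leaves if $B\not\equiv0$), and these may have uncountably many ends. Harnack inequalities at infinity are a familiar tool when there are finitely many ends and $B\equiv 0$; see \cite{LT,Ho}.
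\end{oss}

The main result shows that $(H)$ cannot be dropped. It requires no monotonicity.

\begin{teo}\label{teo_neg}
For every $m\ge2$ there are a complete, one-ended $m$-dimensional manifold $M$ of bounded geometry and a divergent sequence $\{x_n\}\subset M$ with the following properties. For all $x\in M$ and $\theta\in W^{1,1}_\loc(M)$,
\begin{align}
&C^{-1}r\le\vol B_r(x)\le Cr &&\text{for }r\ge1,\label{vol}\\
&\int_{B_r(x)}|\theta-\theta_{B_r(x)}|\le Cr\int_{B_{Cr}(x)}|\nabla\theta| &&\text{for }r>0.\label{poinc}
\end{align}
Let $p>1$, and let $A,B$ satisfy \eqref{A1}, \eqref{A2}, \eqref{B1} and \eqref{B3} uniformly. Then $\LF$ has property $(L)$, and every solution $u\ge0$ of $\LF u=0$ outside a compact set satisfies the following.
\begin{itemize}
\item[$(i)$] If $B\equiv0$ and $p\ne2$, then the sequence $\{u(x_n)\}$ is bounded.
\item[$(ii)$] If there are $b_0,T>0$ such that $B(x,t)\ge b_0$ for $t\ge T$, then $\liminf_{x\to\infty}u(x)\le T$.
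\end{itemize}
In both cases, $\LF$ has no Evans potential for any triple.
\end{teo}

\section{Technical tools}\label{sec_tools}

We first recall the known facts that will be used.

\begin{prop}[{\cite[Section 3]{MV}}]\label{prop_MV}
Assume $\Se$, and let $O\Subset M$ be open.
\begin{itemize}
\item[$(a)$] If $u,w\in C^0(\ol O)\cap W^{1,p}(O)$, $\LF u\ge0\ge\LF w$ in $O$ and $u\le w$ on $\partial O$, then $u\le w$ in $O$. Adding a positive constant to a supersolution gives a supersolution, and $0$ is a solution.
\item[$(b)$] If $\partial O$ is Lipschitz, the Dirichlet problem with Lipschitz data has a unique solution, which is continuous on $\ol O$.
\item[$(c)$] If such a solution is at most $\Gamma>0$ and equals $\Gamma$ on some components of $\partial O$, then its extension by $\Gamma$ across those components is a supersolution.
\item[$(d)$] A locally uniformly bounded sequence of solutions has a subsequence which converges locally uniformly to a solution.
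\end{itemize}
\end{prop}

\begin{prop}[\cite{Se,Tr}]\label{prop_ST}
Assume \eqref{A1}, \eqref{A2} and \eqref{B1}. Solutions of $\LF u=0$ are locally H\"older continuous. The following hold on small balls $B_{4r}$ contained in the domain of $u$, with $C$ depending only on the ball and on the structure constants.
\begin{itemize}
\item[$(a)$] A solution $u\ge0$ satisfies $\sup_{B_r}(1+u)\le C\inf_{B_r}(1+u)$. If $b_1=0$, then $\sup_{B_r}u\le C\inf_{B_r}u$.
\item[$(b)$] If $b_1=0$, there is $s>0$ such that bounded supersolutions $u\ge0$ satisfy $\|u\|_{L^s(B_{2r})}\le C\operatorname{ess\,inf}_{B_r}u$.
\item[$(c)$] If $B\equiv0$, a solution satisfies $\sup_{B_r}|u|\le C\|u\|_{L^p(B_{2r})}$.
\end{itemize}
\end{prop}

We also use the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\phi^p|\nabla h|^p\le C\int h^p|\nabla\phi|^p ,
\end{equation}
where $\phi\ge0$ is Lipschitz and compactly supported in the domain of $u$. It follows by testing with $h\phi^p$ in two cases: $h=u$ is a non-negative subsolution and \eqref{B3} holds; or $u$ is a solution, $B\equiv0$ and $h=(u-\alpha)_\pm$ with $\alpha\in\R$. When $B\equiv0$, the test functions $(u-\alpha)_\pm$ also give the weak maximum and minimum principles.

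Next we describe the standard way of modelling a manifold on a graph. Let $G$ be an infinite, connected graph with degrees at most $3$ and without loops or multiple edges. Each edge $e$ is oriented and has an integer length $|e|\ge3$. For $d=1,2,3$, fix a compact Riemannian manifold diffeomorphic to $\Sp^m$ minus $d$ discs, together with collars of its boundary components isometric to $\Sp^{m-1}\times[0,1)$. Replace each vertex $v$ by a copy $J_v$ of the piece corresponding to its degree, and each edge by the tube $T_e=\Sp^{m-1}\times[0,|e|]$. Gluing the pieces gives a manifold $M_G$. We identify $v$ with a chosen point of $J_v$, and we denote by $\rho$ the distance from a fixed vertex $o$.

The \emph{cells} of $M_G$ are the junctions $J_v$ and the pieces $\Sp^{m-1}\times[i,i+1]$, $i\in\mathbb Z$, of the tubes. Let $Q^*$ be the union of a cell $Q$ with the adjacent cells. There are finitely many isometry types of $Q^*$, so $M_G$ is complete and has bounded geometry. Applying the Poincar\'e inequality to pairs of adjacent cells and summing along a chain, we get
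\begin{equation}\label{chain}
|\theta_Q-\theta_{Q'}|\le C\int_W|\nabla\theta|
\end{equation}
whenever $Q,Q'$ are cells of a connected union of cells $W$. Here $C$ does not depend on $W$.

For the rest of this section we assume that
\begin{itemize}
\item[-] $M=M_G$ and $\vol B_r(o)\le Cr$ for $r\ge1$;
\item[-] \eqref{A1}, \eqref{A2}, \eqref{B1} and \eqref{B3} hold uniformly;
\item[-] $u\ge0$ solves $\LF u=0$ outside a compact set.
\end{itemize}
After multiplying by a cut-off function, we may suppose that $u\in C^0(M)\cap W^{1,p}_\loc(M)$. All statements concern the cells, edges and vertices lying outside a suitable compact set. Constants, including those implicit in $O(\cdot)$, may depend on $u$ and on the operator, but not on the cell, edge or vertex.

The functions $\phi_r\doteq\min\{1,(2-\rho/r)_+\}$ satisfy
\begin{equation}\label{parab}
\int_M|\nabla\phi_r|^p\le Cr^{1-p}\longrightarrow0\qquad\text{as }r\to\infty .
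\end{equation}
Proposition \ref{prop_ST}$(a)$, applied along chains of cells, gives
\begin{equation}\label{expgrowth}
u\le e^{C(1+\rho)} .
\end{equation}

\emph{From here to the end of the section, $B\equiv0$.} By Proposition \ref{prop_ST}$(c)$ and the Poincar\'e inequality,
\begin{equation}\label{oscen}
\osc_Qu\le C\|\nabla u\|_{L^p(Q^*)} .
\end{equation}

\begin{lemma}\label{lem_apriori}
For every cell $Q$ we have $\osc_Qu\le C$ and $\|\nabla u\|_{L^p(Q)}\le C$. In particular, $u\le C(1+\rho)$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, supported where $u$ is a solution, and equal to $1$ outside a compact set. Fix $0\le\alpha<\beta$. Apply \eqref{cacc} with $h=(\beta-u)_+\le\beta$ and $\phi=\chi\phi_r$. By \eqref{parab},
\[
\int_{\{u<\beta\}}\chi^p|\nabla u|^p<\infty .
\]
Now test the equation with $\min\{\beta-\alpha,(\beta-u)_+\}\chi^p\phi_r$. This gives
\[
a_1\int_{\{\alpha<u<\beta\}}\chi^p\phi_r|\nabla u|^p\le a_2(\beta-\alpha)\Big[\int_M|\nabla u|^{p-1}|\nabla\chi^p|+\int_{\{u<\beta\}}\chi^p|\nabla u|^{p-1}|\nabla\phi_r|\Big].
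\]
The last integral tends to zero as $r\to\infty$, by H\"older's inequality and \eqref{parab}. Hence $\int_{\{\alpha<u<\beta\}}\chi^p|\nabla u|^p\le C(\beta-\alpha)$, with $C$ independent of $\alpha$ and $\beta$. Therefore
\begin{equation}\label{enosc}
\int_{Q^*}|\nabla u|^p\le C\osc_{Q^*}u .
\end{equation}
By \eqref{oscen} and \eqref{enosc}, all but finitely many cells $Q$ satisfy
\[
\osc_Qu\le C_0\max_{Q'\subset Q^*}\Big(\osc_{Q'}u\Big)^{1/p}.
\]

Suppose that the oscillations are unbounded. Choose a cell $Q_0$ on which the oscillation exceeds $2$, $C_0^{2p/(p-1)}$, and the oscillation on each exceptional cell. We can then choose cells $Q_{i+1}\subset Q_i^*$ inductively, with $\osc_{Q_{i+1}}u\ge(\osc_{Q_i}u)^{(p+1)/2}$. These oscillations grow doubly exponentially in $i$, while $\rho$ grows at most linearly along the $Q_i$. This contradicts \eqref{expgrowth}. The gradient bound now follows from \eqref{enosc}.
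\end{proof}

Let $\psi$ be a Lipschitz function of the axial variable of $T_e$, equal to $0$ at the initial end and to $1$ at the final end. The \emph{flux} and the \emph{slope} of $u$ along $e$ are
\[
F(e)\doteq\int_{T_e}\ps{A(\nabla u)}{\nabla\psi},\qquad f(e)\doteq\operatorname{sgn}(F(e))\,|F(e)|^{1/(p-1)} .
\]
By the equation, $F(e)$ does not depend on $\psi$. Letting $\psi$ vary on one cell only, Lemma \ref{lem_apriori} gives
\begin{equation}\label{fluxbd}
|F(e)|\le C .
\end{equation}
Test the equation with a function equal to $1$ on $J_v$ and decreasing to $0$ along the adjacent tubes. The result is \emph{Kirchhoff's law}: the fluxes of the edges entering $v$ and those of the edges leaving $v$ have the same sum.

If a boundary sphere of a union of cells $W$ lies in $T_e$, the \emph{outward flux} through it is $F(e)$ when $e$ points away from $W$ there, and $-F(e)$ otherwise.

\begin{lemma}\label{lem_res}
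Let $W$ be a finite, connected union of cells such that no junction outside $W$ meets $W$. Let $Q^-,Q^+$ be cells of $W$, and let $\alpha<\beta$. Suppose that $u\ge\beta$ on $Q^+$, and that $u\le\alpha$ on $Q^-$ and on $\partial W\setminus Q^+$. Then the total outward flux $F$ through $\partial W\cap Q^+$ satisfies
\[
F\ge c\Big(\frac{\beta-\alpha}{\vol W}\Big)^{p-1}.
\]
\end{lemma}

\begin{proof}
The function $\theta=\min\{\beta-\alpha,(u-\alpha)_+\}$ equals $\beta-\alpha$ on $Q^+$, and it vanishes on $Q^-$ and on $\partial W\setminus Q^+$. Extend $\theta|_W$ so that it decreases linearly to zero across the adjacent tube cells, and use it as a test function. By \eqref{A1}, H\"older's inequality and \eqref{chain},
\[
(\beta-\alpha)F=\int_W\ps{A(\nabla u)}{\nabla\theta}\ge a_1\int_W|\nabla\theta|^p\ge c\,(\vol W)^{1-p}(\beta-\alpha)^p .\qedhere
\]
\end{proof}

Set $\omega_v\doteq\osc_{J_v}u$, so that $\omega_v\le C$. The next lemma says that $u$ obeys Ohm's law, up to bounded factors and to the errors $\omega_v$.

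\begin{lemma}\label{lem_ohm}
If $e$ goes from $v$ to $v'$, there is $\kappa_e\in[C^{-1},C]$ such that
\[
u(v')-u(v)=\kappa_e|e|f(e)+O(\omega_v+\omega_{v'}).
\]
\end{lemma}

\begin{proof}
Write $\delta=u(v')-u(v)$ and $\omega=\omega_v+\omega_{v'}$. By the maximum principle, $\osc_{T_e}u\le|\delta|+\omega$. Let $T'$ be the middle third of $T_e$. By \eqref{cacc}, $\int_{T'}|\nabla u|^p\le C|e|^{1-p}(|\delta|+\omega)^p$. Computing $F(e)$ with $\psi$ linear on $T'$ and constant on the other two thirds, we get
\begin{equation}\label{upper}
|f(e)|\le C\Big(\frac1{|e|}\int_{T'}|\nabla u|^p\Big)^{1/p}\le C\,\frac{|\delta|+\omega}{|e|}.
\end{equation}

If $|\delta|\le2\omega$, the claim holds with $\kappa_e=1$. If $\delta>2\omega$, then $\min_{J_{v'}}u-\max_{J_v}u\ge\delta/2$. Apply Lemma \ref{lem_res} to $W=J_v\cup T_e\cup J_{v'}$, with $Q^+=J_{v'}$ and $Q^-=J_v$. By Kirchhoff's law the relevant outward flux is $F(e)$, so $|e|f(e)\ge c\delta$. By \eqref{upper} we may take $\kappa_e=\delta/(|e|f(e))$. If $\delta<-2\omega$, exchange the roles of $J_v$ and $J_{v'}$.
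\end{proof}

The errors are small when the edges are long and the slopes are small.

\begin{lemma}\label{lem_osc}
Let $\ell\ge2$ be an integer. Suppose that every edge $e$ at $v$ satisfies $|e|>\ell$ and $|f(e)|\le1/\ell$. Then $\omega_v\le C\ell^{-(p-1)/p}$.
\end{lemma}

\begin{proof}
Let $X$ be the union of $J_v$ with the first $\ell$ cells of each adjacent tube, and let $Q\subset X$ be a cell of $T_e$. Apply Lemma \ref{lem_res} to the chain of cells from $J_v$ to $Q$. It shows that the distance between the intervals $u(J_v)$ and $u(Q)$ is at most $C\ell|f(e)|\le C$. Together with Lemma \ref{lem_apriori}, this gives $\osc_Xu\le C$.

Now use \eqref{cacc} with a cut-off function which equals $1$ on $J_v^*$ and decreases linearly to zero in $X$. We get $\int_{J_v^*}|\nabla u|^p\le C\ell^{1-p}$, and we conclude by \eqref{oscen}.
\end{proof}

\section{Proof of Theorem \ref{teo_pos}}

\begin{proof}[Proof of Theorem \ref{teo_pos}]
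Fix $k\ge2$. The boundary $\partial\Omega_k$ is the disjoint union of the sets $\partial V$, $V\in\U_k$. For $\gamma=(\gamma_V)\in[0,\infty)^{\U_k}$, let $u_\gamma$ solve
\[
\LF u_\gamma=0\ \text{ in }\Omega_k\setminus\ol K,\qquad u_\gamma=0\ \text{ on }\partial K,\qquad u_\gamma=\gamma_V\ \text{ on }\partial V .
\]
By comparison, $u_\gamma$ is non-negative and non-decreasing in $\gamma$, and $|u_\gamma-u_{\gamma'}|\le\max_V|\gamma_V-\gamma'_V|$. Hence the functions
\[
g_V(\gamma)\doteq\min\Big\{\max_{\partial U}(u_\gamma-w)\ :\ V\subset U\in\U_j,\ 1\le j<k\Big\}
\]
are continuous.

We claim that, for $\Gamma$ large, $\gamma_V=\Gamma$ implies $g_V(\gamma)>0$. By monotonicity we may assume that the other entries of $\gamma$ vanish. Extended by $\Gamma$ on $V$, the function $u_\gamma$ is a non-negative supersolution on the open set $(\Omega_k\setminus\ol K)\cup\ol V$. Since $\Omega_k$ is connected, for each $U$ in the definition of $g_V$ this set contains a path from $V$ to $\partial U$. Apply Proposition \ref{prop_ST}$(b)$ to a chain of balls along the path. It gives $\max_{\partial U}u_\gamma\ge c\,\Gamma$, with $c$ independent of $\Gamma$, and the claim follows.

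By Brouwer's theorem, the map
\[
\gamma\longmapsto\Big(\min\big\{\Gamma,(\gamma_V-g_V(\gamma))_+\big\}\Big)_{V\in\U_k}
\]
has a fixed point $\gamma$ in $[0,\Gamma]^{\U_k}$. By the claim, $\gamma_V<\Gamma$ for all $V$. Consequently,
\begin{equation}\label{compl}
g_V(\gamma)\ge0\ \text{ for all }V,\qquad g_V(\gamma)=0\ \text{ whenever }\gamma_V>0 .
\end{equation}
Put $u_k\doteq u_\gamma$. Each $U\in\U_j$ with $j<k$ contains some $V\in\U_k$, because it is not relatively compact. Thus $u_k$ satisfies \eqref{touch} for $j<k$.

If $\gamma_V>0$, the second part of \eqref{compl} provides a set $U(V)\supset\ol V$, belonging to some $\U_j$ with $j<k$, such that $u_k\le w$ on $\partial U(V)$. Let
\[
O\doteq\Omega_k\setminus\Big(\ol K\cup\bigcup_{\gamma_V>0}\ol{U(V)}\Big).
\]
Each point of $\partial O$ lies in $\partial K$, in some $\partial U(V)$, or in some $\partial V$ with $\gamma_V=0$. In all three cases $u_k\le w$ at that point. By comparison, $u_k\le w$ on $O$, which contains $\Omega_1\setminus\ol K$.

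Every component of $M\setminus\ol K$ meets $\Omega_1$. So, by the Harnack inequality, $\{u_k\}$ is locally uniformly bounded on $M\setminus\ol K$. A subsequence converges locally uniformly to a solution $u$, which satisfies \eqref{touch} and $0\le u\le w$ on $\Omega_1\setminus\ol K$.

Extend $u$ and $u_k$ by zero on $\ol K$. Then $u$ is continuous. Test the equation for $u_k$ with $u_k\phi^p$, where $\phi\in C^\infty_c(\Omega_1)$ equals $1$ near $\ol K$. This bounds $\phi\nabla u_k$ in $L^p$, so $u\in W^{1,p}_\loc(M)$. Finally, each component of $M\setminus\ol K$ contains $\ol U$ for some $U\in\U_1$, since $K$ is admissible. By \eqref{touch} and the Harnack inequality, $u>0$ on that component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_H}]
Only $(L)\Rightarrow(E)$ remains to be proved. Take the exhaustion given by $(H)$, discard its first terms if necessary, and let $u$ be as in Theorem \ref{teo_pos}. For large $j$ and $U\in\U_j$,
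\[
\min_{S_U}u\ge H^{-1}\max_{\partial U}u\ge\tau_j\doteq H^{-1}\min_{M\setminus\Omega_j}w ,
\]
and $\tau_j\uparrow+\infty$. It follows that $u\ge\tau_j$ on $\ol\Omega_{j+1}\setminus\Omega_j$. Indeed, if $B\not\equiv0$ the sets $S_U$ cover this region, and if $B\equiv0$ we apply the minimum principle. Hence $u$ is an exhaustion. Since $u\le w\le\eps$ on $\Omega$, it is an Evans potential.
\end{proof}

\section{A manifold without Evans potentials: proof of Theorem \ref{teo_neg}}\label{sec_ex}

We build a graph $G$ one edge at a time, starting from a single vertex $o=y_0=x_0$. The edges are grouped into blocks $n=1,2,\dots$ Block $n$ is attached at two existing vertices $y_{n-1},x_{n-1}$, and it produces new vertices $y_n,x_n$.

Block $n$ starts with an edge from $y_{n-1}$ to a new vertex $y_n$. Its length is $10$ if $n=1$, and otherwise it is the total length of all earlier edges. Let $D=D_n$ be the total length of the graph once this edge has been added. Set
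\[
\begin{array}{llll}
N=2^D, & R=D^32^D, & (z_0,t_0)=(x_{n-1},y_n) & \text{if $n$ is odd},\\[0.1cm]
N=D^32^D, & R=2^D, & (z_0,t_0)=(y_n,x_{n-1}) & \text{if $n$ is even},
\end{array}
\]
and $\Lambda=4^{N+R}$. For $j=1,\dots,N$ in turn, add new vertices $t_j,z_j$ and the following three edges, in this order:
\[
\begin{array}{lll}
s_j & \text{from }t_{j-1}\text{ to }t_j, & |s_j|=\Lambda^{2j-1},\\[0.1cm]
r_j & \text{from }z_{j-1}\text{ to }z_j, & |r_j|=\Lambda^{2j},\\[0.1cm]
q_j & \text{from }t_j\text{ to }z_j, & |q_j|=R\Lambda^{2j}.
\end{array}
\]
Finally, add an edge $s_{N+1}$ of length $2^{\Lambda^{2N}}$ from $t_N$ to a new vertex $t_{N+1}$, which remains a leaf. Put $x_n\doteq z_N$.

We call the union of the edges $s_j,r_j,q_j$ the $n$-th \emph{ladder}. Let $e_n$ be its edge starting at $x_{n-1}$; thus $e_n=r_1$ for odd $n$ and $e_n=s_1$ for even $n$. When working in block $n$, we write $r_{N+1}\doteq e_{n+1}$.

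All degrees are at most $3$, and we set $M\doteq M_G$. The construction has the following properties.
\begin{itemize}
\item[(G1)] Each edge is at least as long as all the earlier edges together. So the total length up to and including $e$ is at most $2|e|$.
\item[(G2)] At each stage the graph built so far is connected, and at most three of its vertices meet later edges.
\item[(G3)] $D_{n+1}\ge\Lambda^{2N+2}$, and $\sum_n1/D_n<\infty$.
\item[(G4)] For all $a,b>0$ we have $D^a=o(2^{bD})$ and $(DNR)^a=o(\Lambda^b)$ as $n\to\infty$.
\end{itemize}
By (G1), $\rho\le CD$ on $J_{z_0}\cup J_{t_0}$, and
\begin{equation}\label{dist}
\rho\le C\Lambda^{2j-1}\quad\text{on }J_{z_{j-1}}\cup J_{t_j},\qquad 1\le j\le N .
\end{equation}

\begin{prop}\label{prop_geo}
The manifold $M$ has one end and satisfies \eqref{vol} and \eqref{poinc}. Every operator as in Theorem \ref{teo_neg} has property $(L)$.
\end{prop}

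\begin{proof}
The complement of the first $n$ blocks is connected, so $M$ has one end. The lower bound in \eqref{vol} holds on any complete, non-compact manifold of bounded geometry.

For the upper bound, fix $r\ge1$, and call an edge \emph{long} if its length exceeds $2r$. By (G1), the other edges form an initial part of the construction, of total length at most $4r$. Remove the long tubes from $M$. By (G2), what remains consists of single junctions and of one further connected piece, corresponding to this initial part. Each of these pieces has volume at most $Cr$ and meets at most nine long tubes. Distinct pieces are at distance greater than $2r$. Hence $B_r(x)$ meets at most one piece and at most nine long tubes. Its intersection with each tube has volume at most $Cr$, and \eqref{vol} follows.

For $r<1$, inequality \eqref{poinc} follows from bounded geometry. For $r\ge1$, let $W$ be the union of the cells meeting $B_r(x)$. It is connected and contained in $B_{Cr}(x)$, so it has at most $Cr$ cells. Fix one of them, $Q_0$. By \eqref{chain} and the Poincar\'e inequality on each cell,
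\[
\int_W|\theta-\theta_{Q_0}|\le Cr\int_W|\nabla\theta| ,
\]
which implies \eqref{poinc}.

Finally, if $u\ge0$ is a bounded subsolution on $M$, then \eqref{cacc} with $\phi=\phi_r$ and \eqref{parab} give $\nabla u=0$.
\end{proof}

In particular, the results of Section \ref{sec_tools} apply to $M$.

\begin{proof}[Proof of Theorem \ref{teo_neg}$(ii)$]
Let $n$ be large, and suppose that $u\ge T$ on $T_{s_{N+1}}\cup J_{t_{N+1}}$. Let $Q$ be the first cell of this tube. Let $\psi$ increase linearly from $0$ to $1$ across $Q$, equal $1$ on the rest of $T_{s_{N+1}}\cup J_{t_{N+1}}$, and vanish elsewhere. By \eqref{cacc}, \eqref{expgrowth} and \eqref{dist},
\[
c\,b_0\,2^{\Lambda^{2N}}\le\int_MB(x,u)\psi=-\int_Q\ps{A(\nabla u)}{\nabla\psi}\le C\big(\max_{Q^*}u\big)^{p-1}\le e^{C\Lambda^{2N-1}} .
\]
This is impossible for large $n$. So every block sufficiently far out contains a point where $u<T$.
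\end{proof}

From now on $B\equiv0$. The constants $C,c$ and the meaning of ``$n$ large'' depend on $u$ and on the operator. The constants do not depend on $n$ or $j$. In block $n$, Kirchhoff's law at $z_j$ and at $t_j$, together with $F(s_{N+1})=0$, gives
\begin{equation}\label{kirch}
F(r_{j+1})=F(r_j)+F(q_j),\qquad F(s_j)=\sum_{i=j}^NF(q_i),\qquad1\le j\le N .
\end{equation}

The first lemma shows that every other ladder lets almost no flux reach the preceding one. It is the only place where $p\ne2$ is used.

\begin{lemma}\label{lem_valve}
Let $n$ be large. Suppose that $p<2$ and $n$ is odd, or that $p>2$ and $n$ is even. Then $|f(e_n)|\le1/D_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_apriori} and \eqref{dist}, both $u(z_{j-1})$ and $u(t_j)$ are $O(\Lambda^{2j-1})$. So Lemma \ref{lem_ohm} gives
\[
\kappa_{r_j}\Lambda^{2j}f(r_j)=u(z_j)+O(\Lambda^{2j-1}),\qquad\kappa_{q_j}R\Lambda^{2j}f(q_j)=u(z_j)+O(\Lambda^{2j-1}).
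\]
Therefore
\begin{equation}\label{split}
f(q_j)=\frac{\kappa_j}{R}\Big(f(r_j)+O(\Lambda^{-1})\Big),\qquad C^{-1}\le\kappa_j\le C .
\end{equation}

Let $p>2$ and let $n$ be even. By \eqref{fluxbd} and \eqref{split}, $|F(q_j)|\le CR^{1-p}$. Since $e_n=s_1$, \eqref{kirch} and (G4) yield
\[
|F(e_n)|\le CNR^{1-p}=CD^32^{-(p-2)D}=o(D^{1-p}),
\]
which proves the claim in this case.

Let $p<2$ and let $n$ be odd, so that $e_n=r_1$. Suppose that $|f(r_1)|>1/D$. If $|f(r_j)|>1/D$, then, since $D/\Lambda\to0$, \eqref{split} shows that $F(q_j)$ has the sign of $F(r_j)$ and that $|F(q_j)|\ge c(RD)^{1-p}$. By \eqref{kirch},
\[
|F(r_{j+1})|\ge|F(r_j)|+c(RD)^{1-p}.
\]
By induction on $j$,
\[
|F(r_{N+1})|\ge cN(RD)^{1-p}=c\,D^{4(1-p)}2^{(2-p)D}.
\]
For large $n$ this contradicts \eqref{fluxbd}.
\end{proof}

The second lemma shows that, if almost no flux passes through $e_{n+1}$, then $u(x_n)$ exceeds $u(x_{n-1})$ by very little, however large $u(y_n)$ may be.

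\begin{lemma}\label{lem_quiet}
Let $n$ be large, and suppose that $|f(e_{n+1})|\le1/D_{n+1}$. Then
\[
|f(e_n)|\le\frac1{D_n},\qquad\omega_{x_n}\le\frac1{D_n},\qquad u(x_n)\le u(x_{n-1})+C\Big(\frac1{D_n}+\omega_{x_{n-1}}\Big).
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the tubes and junctions of the $n$-th ladder, including $J_{z_0}$ and $J_{t_0}$. Then $\vol W\le CD_{n+1}$. The boundary of $W$ consists of spheres in $J_{z_0}\cup J_{t_0}$ and of the initial sphere of $T_{e_{n+1}}$, which lies in $J_{x_n}$.

Let $\alpha$ be the maximum of $u$ on $J_{z_0}\cup J_{t_0}$, and let $\beta$ be its minimum on $J_{x_n}$. By Lemma \ref{lem_apriori}, $\alpha\le CD$. If $\beta>\alpha$, Lemma \ref{lem_res} gives
\[
\beta-\alpha\le CD_{n+1}|f(e_{n+1})|\le C .
\]
Since $\omega_{x_n}\le C$, we have $u\le CD$ on $\partial W$. By the maximum principle,
\begin{equation}\label{supW}
0\le u\le CD\qquad\text{on }W .
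\end{equation}

By Lemma \ref{lem_ohm}, every edge $e$ of the ladder satisfies $|f(e)|\le CD/|e|\le CD/\Lambda$. This proves the first assertion. It also gives
\begin{equation}\label{slopes}
|f(q_j)|\le\frac{CD}{R\Lambda^{2j}},\qquad|f(r_{j+1})|\le\frac{CD}{\Lambda^{2j+2}},\qquad1\le j\le N,
\end{equation}
where for $r_{N+1}$ we use the hypothesis and (G3).

All the edges at $z_j$ and $t_j$, $1\le j\le N$, have length at least $\Lambda$ and slope $O(D/\Lambda)$. Lemma \ref{lem_osc} with $\ell=\sqrt\Lambda$ gives
\begin{equation}\label{eta}
\omega_{z_j}+\omega_{t_j}\le C\eta\quad(1\le j\le N),\qquad\eta\doteq\Lambda^{-(p-1)/(2p)} .
\end{equation}
By (G4), $(DNR)^a\eta\to0$ for every $a$, and $D/\Lambda\le\eta$ for large $n$. In particular, the second assertion holds. For the third we distinguish two cases.

\smallskip
\emph{Case 1: $n$ is odd.} Here $z_0=x_{n-1}$. By \eqref{kirch}, $|F(r_j)|\le|F(q_j)|+|F(r_{j+1})|$. So \eqref{slopes} and $\Lambda^2\ge R$ give $|r_j||f(r_j)|\le CD/R$. Summing Lemma \ref{lem_ohm} over $r_1,\dots,r_N$, we get
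\[
u(x_n)-u(x_{n-1})\le C\Big(\frac{ND}{R}+N\eta+\omega_{x_{n-1}}\Big).
\]
Since $ND/R=D^{-2}$ and $N\eta=o(1/D)$, the assertion follows.

\smallskip
\emph{Case 2: $n$ is even.} Here $t_0=x_{n-1}$. Summing a geometric series in \eqref{kirch}, we deduce from \eqref{slopes} that $|f(s_j)|\le CD\Lambda^{-2j}$. Thus $|s_j||f(s_j)|\le CD/\Lambda\le C\eta$. By Lemma \ref{lem_ohm} and \eqref{eta},
\begin{equation}\label{spine}
|u(t_1)-u(x_{n-1})|\le C(\eta+\omega_{x_{n-1}}),\qquad|u(t_j)-u(t_1)|\le CN\eta\quad(1\le j\le N).
\end{equation}
Put $h_j\doteq u(z_j)-u(t_1)$. By \eqref{spine}, it is enough to prove that $h_N<1/D$.

Suppose that $h_j\ge1/D$ for some $j$ with $2\le j\le N$. Then $u(z_j)-u(t_j)\ge1/D-CN\eta$, and Lemma \ref{lem_ohm} with \eqref{eta} gives
\[
f(q_j)\ge\frac{c}{DR\Lambda^{2j}} .
\]
Since $D^2R/\Lambda^2\to0$, \eqref{slopes} implies that $|F(r_{j+1})|\le F(q_j)/2$. By \eqref{kirch}, $F(r_j)\le-F(q_j)/2$. Applying Lemma \ref{lem_ohm} to $r_j$, and using $DR\eta\to0$, we obtain
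\[
h_{j-1}-h_j\ge\frac{c}{DR}-C\eta\ge\frac{c}{2DR}.
\]
In particular $h_{j-1}\ge1/D$, so the step can be repeated. If $h_N\ge1/D$, descending induction therefore gives
\[
h_1\ge\frac{c(N-1)}{2DR}\ge\frac c4\,D^2 .
\]
For large $n$ this contradicts \eqref{supW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_neg}$(i)$]
Let $p\ne2$. By Lemma \ref{lem_valve}, the inequality $|f(e_n)|\le1/D_n$ holds for all large $n$ of one parity. By the first assertion of Lemma \ref{lem_quiet}, it then holds for all large $n$. So Lemma \ref{lem_quiet} applies to every large $n$, and it yields
\[
u(x_n)\le u(x_{n-1})+C\Big(\frac1{D_n}+\frac1{D_{n-1}}\Big).
\]
By (G3), the sequence $\{u(x_n)\}$ is bounded. The sequence $\{x_n\}$ diverges, since its points lie in distinct junctions. Together with Proposition \ref{prop_geo} and part $(ii)$, this completes the proof of Theorem \ref{teo_neg}.
\end{proof}

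\section{The Evans property: proof of Theorem \ref{teo_intro}}

The operator $L_{p,\lambda}$ satisfies $\Se$ uniformly, with $b_1=0$. By homogeneity, $\Omega$ and $\eps$ play no role in $(K)$ and $(E)$.

\begin{proof}[Proof of Theorem \ref{teo_intro}]
Part $(1)$ follows from Theorem \ref{teo_pos}, since $w$ is an exhaustion.

Let $(p,\lambda)=(2,0)$, and suppose that $(L)$ holds. We use the following theorem of Hansen and Netuka \cite[Corollary 1.2]{HN}: if $M$ is non-compact and parabolic and $K_0$ is a non-polar compact set, there is a positive harmonic function $h$ on $M\setminus K_0$ which tends to $+\infty$ at infinity. Given an admissible $K$, take for $K_0$ a closed ball in $K$. Let $g$ be the increasing limit of the harmonic functions on $\Omega_j\setminus\ol K$ which equal $h$ on $\partial K$ and vanish on $\partial\Omega_j$. Then $g$ is bounded, $0\le g\le h$, and $g=h$ on $\partial K$. The function $h-g$, extended by zero on $K$, is an exhaustion. It is harmonic on $M\setminus\ol K$, and it is positive there by the strong maximum principle, since $K$ is admissible. So $(E)$ holds.

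Now let $M$ be the manifold of Theorem \ref{teo_neg}. On $M$, property $(L)$ holds for all $(p,\lambda)$, and so does $(K)$ by \cite{MV}. Property $(E)$ fails by part $(i)$ of that theorem if $\lambda=0$ and $p\ne2$, and by part $(ii)$ if $\lambda>0$. This proves $(2)$ and $(3)$.
\end{proof}

\begin{oss}
In the manifold of Section \ref{sec_ex}, the complement of the first $n$ blocks is connected and is bounded by two unit spheres. On each of them, positive solutions satisfy a Harnack inequality with a constant independent of $n$. Thus Corollary \ref{cor_H} becomes false if $\partial U$ is allowed to consist of two sets with a uniform Harnack inequality instead of one. By \eqref{vol} and \eqref{poinc}, global volume doubling and a global Poincar\'e inequality cannot replace $(H)$ either.
\end{oss}

\begin{oss}
The hypotheses on $A$ and $B$ in Theorem \ref{teo_neg} are stable under bi-Lipschitz changes of the metric. So no metric on $M$ which is bi-Lipschitz equivalent to the given one admits a $p$-harmonic Evans potential for any $p\ne2$. The theorem makes no claim about nonlinear operators with $p=2$ and $B\equiv0$, and the manifold it provides has infinite first Betti number.
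\end{oss}

\end{document}
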